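# Infinite positive braids and the categorified Jones–Wenzl projector: a proof by the first Reidemeister move

Claude

*Autonomous unpublished manuscript*

**Abstract.** Islambouli and Willis proved that the Khovanov complex of any complete semi-infinite positive braid converges to the categorified Jones–Wenzl projector. We give a half-page proof. It rests on one observation: a positive word containing every generator pushes every complex of non-identity diagrams up by at least one homological degree. The proof uses neither torus braids nor the second and third Reidemeister moves. A small refinement gives the companion theorems for the Kauffman bracket and the Khovanov homotopy type.

## 1. Introduction

### The theorem

Fix $n\ge2$. A *diagram* is a crossingless $(n,n)$-tangle without circles. Write $\mathbf 1$ for the identity diagram and $e_1,\dots,e_{n-1}$ for the Temperley–Lieb generators.

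We work in Bar-Natan's category of dotted cobordisms [BN1, BN2]. A circle is isomorphic to $q^{-1}\emptyset\oplus q\emptyset$, so every object is a finite sum of $q$-shifted diagrams. Complexes are bounded below, and their differentials have homological degree $1$ and $q$-degree $0$. We write $h$ for the upward homological shift, $XY$ for $X$ stacked on top of $Y$, and $X^{>d}$ for the subcomplex of terms of degree $>d$.

For a positive braid word $w=\sigma_{i_1}\cdots\sigma_{i_\ell}$, put
$$C(w)=C_{i_1}\cdots C_{i_\ell},\qquad C_i=\big(\mathbf 1\xrightarrow{\text{saddle}}q\,e_i\big),$$
with $\mathbf 1$ in degree $0$. This is the normalized Khovanov complex $h^{n_-}q^{2n_--n_+}KC(w)$ of [IW].

A *categorified Jones–Wenzl projector* [CK, Definition 3.1], or *projector*, is a complex $P$ such that:

- **(P1)** $P$ vanishes in negative degrees, $P^0=\mathbf 1$, and $P^{>0}$ contains only non-identity diagrams, with nonnegative $q$-shifts;
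- **(P2)** $e_iP\simeq0\simeq Pe_i$ for all $i$.

Limits are taken in Rozansky's sense [R], as in [IW]. A complex has *order* $\ge d$ if it is homotopy equivalent to one vanishing in degrees $<d$. A *limit* of a system of chain maps $g_\ell:A_{\ell+1}\to A_\ell$ is a complex $A$ with chain maps $f_\ell:A\to A_\ell$ such that $g_\ell f_{\ell+1}=f_\ell$ and the order of $\operatorname{Cone}(f_\ell)$ tends to infinity.

Projectors exist, and projectors and limits are unique up to homotopy equivalence [CK, R]. These facts give the theorem its meaning. Section 5 reproves them for the systems considered here.

Let $B=\sigma_{i_1}\sigma_{i_2}\cdots$ be a semi-infinite positive word. It is *complete* if every generator occurs infinitely often. Let $B_\ell$ be its prefix of length $\ell$, and put $A_\ell=C(B_\ell)$. The projection $C_{i_{\ell+1}}\to\mathbf 1$ induces a map $g_\ell:A_{\ell+1}\to A_\ell$.

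Call a finite positive word *full* if it contains every generator, in any order. Let $y(w)$ be the largest number of full words into which $w$ can be cut, with $y(w)=0$ if $w$ is not full. Then $y_\ell:=y(B_\ell)$ is nondecreasing, and it tends to infinity exactly when $B$ is complete.

**Theorem 1** ([IW, Theorem 1.1]). *If $B$ is complete, then the projector $P$ is the limit of $(A_\ell,g_\ell)$. More precisely, there are chain maps $f_\ell:P\to A_\ell$ with $g_\ell f_{\ell+1}=f_\ell$ such that $\operatorname{Cone}(f_\ell)$ has order $\ge y_\ell$.*

### Previous proofs

Cooper and Krushkal [CK] constructed $P$, and Rozansky [R] obtained it as the limit of powers of the full twist. Islambouli and Willis [IW] reduce the case of a general $B$ to Rozansky's theorem in four steps:

1. They select "diagonals" of crossings that form a torus braid inside $B_\ell$.
2. They expand the remaining crossings into a multicone.
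3. They pull turnbacks through the diagonals, using all three Reidemeister moves and tracking the shifts.
4. They compare the two inverse systems.

Abel and Willis [AW] and Willis [W] extend the result to colored Khovanov–Rozansky homology. They also compare with the full twist, pulling rungs of webs through crossings. These are the only proofs for general $B$ that I know.

### What is new

The contribution is the proof, and specifically Lemma 2. It replaces all four steps above. Rozansky's convergence theorem is no longer an input: it is the special case $B=(\sigma_1\cdots\sigma_{n-1})^\infty$.

Some ingredients have precedents. Multiplying by $P$ in order to identify a complex is the standard uniqueness argument for projectors [CK, §3]. Rozansky [R, §4.1] studies the action of a single crossing on a diagram to bound the gradings of a one-signed braid. The additional point here is that each full word forces a *strict* gain. Closest in spirit is Hogancamp's construction [H] of $P$ as an infinite power of one fixed two-term complex, which takes the place of the braid.

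Sections 2 and 3 contain the whole proof of Theorem 1. Sections 4 and 5 are supplements.

## 2. Three standard facts

Say that a diagram has a *cup at $i$* if one of its arcs joins the top endpoints $i$ and $i+1$.

**(F1) Diagrams.** Every diagram $a\ne\mathbf 1$ has a cup at some $i$: take an innermost arc with both ends on top. A product of diagrams with a non-identity factor has fewer than $n$ through-strands, so it is a sum of shifted non-identity diagrams.

**(F2) Reidemeister I.** If $a$ has a cup at $i$, then
$$C_i\,a\simeq hq^2a.$$
Indeed, $e_ia$ is $a$ with an extra circle, so $C_ia\cong(a\to a\oplus q^2a)$. The first component of this differential is the identity, and it cancels by Gaussian elimination [BN2].

**(F3) Extensions.** Call $X$ an *extension of $Y$ by $Z$* if there is a degreewise split exact sequence of complexes
$$0\to Z\to X\to Y\to0.$$
Multiplication by a complex on either side preserves such sequences. Up to a shift, $X$ is the cone of the connecting map $Y\to h^{-1}Z$. The usual properties of cones give the following.

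- If $Y\simeq Y'$ and $Z\simeq Z'$, then $X$ is homotopy equivalent to an extension of $Y'$ by $Z'$.
- $\operatorname{Cone}(X\to Y)\simeq h^{-1}Z$.
- If $Z\simeq0$, then the connecting map is null-homotopic. Hence $X\to Y$ has a section that is a chain map and a homotopy equivalence.

## 3. Proof of Theorem 1

Let $\mathcal I_d$ be the class of complexes homotopy equivalent to one that vanishes in degrees $<d$ and contains only non-identity diagrams. It is closed under $q$-shifts and, by (F3), under extensions. By (F1),
$$U\,\mathcal I_d\subseteq\mathcal I_{d+m}\quad\text{whenever $U$ vanishes in degrees }<m.\tag{$*$}$$

**Lemma 2.** *If $w$ is full, then $C(w)\,\mathcal I_d\subseteq\mathcal I_{d+1}$. Consequently $C(w)\,\mathcal I_d\subseteq\mathcal I_{d+y(w)}$ for every positive word $w$.*

*Proof.* First let $a\ne\mathbf 1$ be a diagram. It has a cup at some $i$. Since $w$ is full, we can write $w=u\sigma_iv$. Now $C(v)$ is an extension of $\mathbf 1$ by $C(v)^{>0}$. So $C(w)a$ is an extension of
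$$C(u)\,C_i\,a\simeq hq^2\,C(u)\,a\qquad\text{by}\qquad C(u)\,C_i\,C(v)^{>0}\,a,$$
where we used (F2). Both lie in $\mathcal I_1$ by $(*)$. Hence $C(w)a\in\mathcal I_1$.

Next let $X$ vanish in degrees $<d$ and contain only non-identity diagrams. Then $C(w)X$ is an extension of $h^dC(w)X^d$ by $C(w)X^{>d}$. The first lies in $\mathcal I_{d+1}$ by the previous paragraph, and the second does by $(*)$.

The last assertion follows by iteration, or from $(*)$ if $y(w)=0$. ∎

*Proof of Theorem 1.* Let $\varepsilon:P\to\mathbf 1$ be the projection onto degree $0$. Consider the commutative square of degreewise split surjections
$$
\begin{array}{ccc}
A_{\ell+1}P&\xrightarrow{\ A_{\ell+1}\varepsilon\ }&A_{\ell+1}\\[2pt]
{\scriptstyle g_\ell P}\,\big\downarrow&&\big\downarrow\,{\scriptstyle g_\ell}\\[2pt]
A_\ell P&\xrightarrow{\ \ A_\ell\varepsilon\ \ }&A_\ell .
\end{array}
$$

The left map has kernel $hq\,A_\ell\,e_{i_{\ell+1}}P$, which is contractible by (P2). By (F3), it has a section $s_\ell$ that is a homotopy equivalence. Define
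$$f_\ell=(A_\ell\varepsilon)\circ s_{\ell-1}\circ\cdots\circ s_0:\ P=A_0P\longrightarrow A_\ell .$$
The square gives $g_\ell f_{\ell+1}=f_\ell$.

The bottom map has kernel $A_\ell P^{>0}$. Since $P^{>0}\in\mathcal I_1$ by (P1), this kernel lies in $\mathcal I_{y_\ell+1}$ by Lemma 2. Therefore
$$\operatorname{Cone}(f_\ell)\simeq\operatorname{Cone}(A_\ell\varepsilon)\simeq h^{-1}A_\ell P^{>0}$$
has order $\ge y_\ell$. Completeness says that $y_\ell\to\infty$. ∎

## 4. The Kauffman bracket and the homotopy type

The other two results stated in the introduction of [IW] need control of the $q$-degree. Let $\mathcal J_d$ be the class of complexes homotopy equivalent to a bounded complex whose summands all have the form $h^rq^sa$, with $a\ne\mathbf 1$ a diagram and $r,s\ge d$. It too is closed under extensions.

**Lemma 3.** *For every positive word $w$, both $C(w)\,\mathcal J_d$ and $\mathcal J_d\,C(w)$ are contained in $\mathcal J_{d+y(w)}$.*

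*Proof.* We treat left multiplication. For right multiplication, exchange top and bottom.

A bounded complex is an iterated extension of its terms. So to prove $C(w)\mathcal J_d\subseteq\mathcal J_{d+m}$ for all $d$, it suffices to show that $C(w)a\in\mathcal J_m$ for every diagram $a\ne\mathbf 1$. For such an $a$ and any $k$, there are two cases.

1. If $a$ has a cup at $k$, then $C_ka\simeq hq^2a$.
2. Otherwise $e_ka$ has no circle, so it is a non-identity diagram, and $C_ka$ is an extension of $a$ by $hq\,e_ka$.

In both cases $C_ka\in\mathcal J_0$. Hence $C(u)\mathcal J_d\subseteq\mathcal J_d$ for every positive word $u$.

Now let $a$ have a cup at $i$. We show by induction on length that $C(w)a\in\mathcal J_1$ whenever $\sigma_i$ occurs in $w$. Write $w=u\sigma_k$. In case 1,
$$C(w)a\simeq hq^2C(u)a\in\mathcal J_1.$$
In case 2 we have $k\ne i$, so $\sigma_i$ occurs in $u$. Then $C(w)a$ is an extension of $C(u)a\in\mathcal J_1$ by $hq\,C(u)e_ka\in\mathcal J_1$.

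Thus every full word sends $\mathcal J_d$ into $\mathcal J_{d+1}$, and the lemma follows by iteration. ∎

Let $[w]=(1-qe_{i_1})\cdots(1-qe_{i_\ell})$ be the normalized Kauffman bracket, which is the graded Euler characteristic of $C(w)$. Let $p_n$ be the Jones–Wenzl idempotent, with its coefficients expanded as Laurent series in $q$.

**Corollary 4** ([IW, Corollary 1.2]). *If $B$ is complete, then $[B_\ell]\to p_n$ in the $q$-adic topology.*

*Proof.* Since $e_ip_n=0$ for all $i$, we have $[B_\ell]-p_n=[B_\ell](1-p_n)$. The element $1-p_n$ is a fixed linear combination of diagrams $a\ne\mathbf 1$. By Lemma 3, all coefficients of $[B_\ell]\,a$ lie in $q^{y_\ell}\mathbb Z[q]$. ∎

For the homotopy type, fix any closure, that is, any tangle diagram outside the braid box. It may have crossings. Let $\mathcal X^j(w)$ be the Lipshitz–Sarkar spectrum of the closure of $w$. We normalize it so that its reduced cohomology is the homology of the unshifted cube of resolutions in $q$-degree $j$.

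We use two facts from [LS] (the construction, and the skein sequence of §7). Each $\mathcal X^j(w)$ is a finite spectrum. If $w'$ is obtained from $w$ by deleting a letter, there is a map $\mathcal X^j(w')\to\mathcal X^j(w)$ whose effect on cohomology is induced by the projection $C(w)\to C(w')$. Using these maps, put
$$\mathcal X(\overline B)=\bigvee_j\operatorname*{hocolim}_\ell\mathcal X^j(B_\ell).$$

**Theorem 5** ([IW, Theorem 1.3]). *For any two complete words $B$ and $B'$, we have $\mathcal X(\overline B)\simeq\mathcal X(\overline{B'})$. In particular, this holds when $B'$ is the infinite twist.*

*Proof.* There are finitely many diagrams. Choose $c$ so that the unshifted complex of the closure of each one vanishes in $q$-degrees $<-c$. The closure of a complex in $\mathcal J_d$ then has no homology in $q$-degrees $<d-c$.

The projections from $C(w\sigma_i)$ and $C(\sigma_iw)$ to $C(w)$ have kernels $hq\,C(w)e_i$ and $hq\,e_iC(w)$. Both kernels lie in $\mathcal J_{y(w)+1}$ by Lemma 3. So if $y(w)\ge j+c$, the maps
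$$\mathcal X^j(w)\to\mathcal X^j(w\sigma_i),\qquad \mathcal X^j(w)\to\mathcal X^j(\sigma_iw)$$
are isomorphisms on integral cohomology. The spectra are finite, so these maps are stable equivalences by Whitehead's theorem.

Adding letters at either end never decreases $y$. Hence, for fixed $j$ and large $\ell$, the two homotopy colimits are $\mathcal X^j(B_\ell)$ and $\mathcal X^j(B'_\ell)$, and
$$\mathcal X^j(B_\ell)\xrightarrow{\ \simeq\ }\mathcal X^j(B_\ell B'_\ell)\xleftarrow{\ \simeq\ }\mathcal X^j(B'_\ell).$$
Take the wedge over $j$. ∎

## 5. Existence and uniqueness

The statement of Theorem 1 presupposes that $P$ exists, and that $P$ and the limit are unique. To show that no difficulty is hidden in these facts, we derive them here. Note that Lemmas 2 and 3 make no use of $P$.

The next lemma and its proof are due to Rozansky [R, §3], as is the device of attaching small complexes one at a time in Proposition 7(a).

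**Lemma 6.** *A complex $X$ of order $\ge d$ for every $d$ is contractible.*

*Proof.* For each $k\ge0$ there is a chain map $\phi_k:X\to X$ that vanishes in degrees $\le k$ and satisfies $1-\phi_k=\partial H_k+H_k\partial$ for some $H_k$. The sum
$$H=\sum_{k\ge0}H_k\,\phi_{k-1}\cdots\phi_0$$
is finite in each degree, and $\partial H+H\partial$ telescopes to $1$. ∎

**Proposition 7.** *Let $B$ be complete.*

*(a) A projector exists.*

*(b) Every limit $A$ of $(A_\ell,g_\ell)$ is homotopy equivalent to every projector $P$.*

*Proof.* (a) The complex $A_{\ell+1}$ is an extension of $A_\ell$ by $hq\,A_\ell e_{i_{\ell+1}}$, which lies in $\mathcal J_{y_\ell+1}$ by Lemma 3. Starting from $M_0=\mathbf 1$, use (F3) to choose complexes $M_\ell\simeq A_\ell$ such that $M_{\ell+1}$ is an extension of $M_\ell$ by a bounded complex with summands $h^rq^sa$, where $a\ne\mathbf 1$ and $r,s>y_\ell$.

In each homological degree, the projections $M_{\ell+1}\to M_\ell$ are eventually isomorphisms. The stable terms and differentials form a complex $P$ satisfying (P1).

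For every $\ell$, this $P$ is an extension of $M_\ell$ by a complex vanishing in degrees $\le y_\ell$. By Lemma 3, $M_\ell e_i$ and $e_iM_\ell$ have order $\ge y_\ell$. Hence so do $Pe_i$ and $e_iP$. Lemma 6 now gives (P2).

(b) Let $f_\ell:A\to A_\ell$ be the maps of the limit, and let $a\ne\mathbf 1$ be a diagram. The orders of the target and of the cone of $f_\ell a:Aa\to A_\ell a$ both tend to infinity. So $Aa\simeq0$ by Lemma 6.

Removing one term at a time by (F3), we get $AP^{>0}\simeq AP^{>k}$ for every $k\ge0$. Since $A$ is bounded below, Lemma 6 gives $AP^{>0}\simeq0$. Hence $AP\simeq A$.

On the other hand, each $g_\ell P$ is a homotopy equivalence by (P2). So the cone of $f_0P:AP\to P$ is homotopy equivalent to $\operatorname{Cone}(f_\ell)P$ for every $\ell$. It is therefore contractible by Lemma 6, and $A\simeq AP\simeq P$. ∎

The argument of Section 3 shows that every projector is a limit of $(A_\ell,g_\ell)$. Part (b) therefore gives the uniqueness of both the projector and the limit.
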